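\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,mathrsfs,amssymb,cite}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cn}{\mathcal{C}}
\newcommand{\Kn}{\mathcal{K}}
\newcommand{\im}{\mathtt{i}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Sc}{\mathrm{sc}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Short Proof of Corner Scattering for Operators of Divergence Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study scattering in the plane by an inhomogeneity that has contrast in both the conductivity and the potential, and whose support has a corner. Cakoni and Xiao proved that such a corner scatters every incident field, apart from explicit exceptions caused by the conductivity. We give a short proof of their theorems. It consists of one rescaling of the scattered field, normalized so that nothing needs to be known about the regularity of this field or its rate of vanishing at the vertex. The tools are Caccioppoli's inequality, the compact embedding of $H^1$ in $L^2$, and the analyticity of harmonic functions. No derivatives of the coefficients are required, and the corner may be concave. The determination of a polygonal convex hull from one far field pattern follows.
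\end{abstract}

\noindent{\bf Key words:} corner scattering, non-scattering wave numbers, blow-up, inverse medium scattering, shape determination

\noindent{\bf AMS subject classifications:} 35R30, 35J25, 35P25

\section{Introduction}

A wave number is called non-scattering for an inhomogeneous medium if some incident field produces no scattered field outside the medium. Spherically stratified media can have such wave numbers. Bl\aa sten, P\"aiv\"arinta and Sylvester \cite{BPS14} discovered that a right corner in the support of a potential rules them out. Other corners were treated in \cite{PSV17} with complex geometrical optics (CGO) solutions, and in \cite{EH18} with elliptic theory in weighted spaces. Applications to shape determination appear in \cite{HSV16,EH18}, and \cite{CV26} is a recent survey.

Cakoni and Xiao \cite{CX21} extended the theory to the operator $\nabla\cdot a\nabla+k^2c$ in $\RR^2$. They showed that a corner at which the conductivity $a$ jumps scatters all incident fields outside an explicit class. They also showed that a corner at which the potential $c$ jumps scatters whenever $a-1$ vanishes there fast enough. Their proof builds CGO solutions from uniform Sobolev inequalities and then expands several Laplace type integrals. Xiao \cite{Xia22} later constructed another family of CGO solutions, which also reaches concave corners.

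A second approach, due to Salo and Shahgholian \cite{SS25} for $a\equiv1$ and to Kow, Salo and Shahgholian \cite{KSS25} in divergence form, is to blow up the scattered field at the vertex. In \cite{KSS25} one first shows that the field is Lipschitz. A compactness argument then gives its pointwise rate of decay, and this rate permits a second passage to the limit. The limit is homogeneous by a monotonicity formula, nontrivial by a non-degeneracy estimate, and is finally classified. This scheme handles curved corners and edges, which we do not consider. It does not contain the theorems of \cite{CX21}, since it assumes a $C^1$ conductivity and, when the conductivity jumps, that $c-1$ vanishes at the vertex.

In this paper we prove the corner scattering theorems of \cite{CX21} by a single compactness argument in $L^2$; see Theorems~\ref{thm:cond} and~\ref{thm:pot}. The point is that the rate of decay need not be known. We divide the rescaled field by \emph{one plus its own norm}. A pigeonhole argument supplies scales along which the quotient converges, and the limit equation shows afterwards that the source term has survived. This yields an identity on the arc of the corner, Proposition~\ref{prop:main}, from which each theorem follows in a few lines. We use no CGO solutions, boundary regularity, decay estimate, monotonicity formula or non-degeneracy estimate. As a result, the Sobolev extensions and H\"older rates assumed in \cite{CX21} can be dropped. The uniqueness theorem of \cite{CX21} is recovered in Theorem~\ref{thm:uni}.

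Several ingredients are borrowed. A harmonic blow-up limit that vanishes on an open cone is the contradiction behind the decay estimate of \cite{SS25}, where the argument is attributed to Karp and Shahgholian. That dilation and uniqueness force a solution of the limit problem to be homogeneous is observed in the expository article \cite[Theorem~3]{KSS26}, which takes the existence of the limit from the works above. Testing with singular harmonic functions is classical in the theory of corner singularities. It is used for $a\equiv1$, together with the decay estimate of \cite{SS25}, in \cite{DDFL26}. The $2\times2$ system at the end of the potential case goes back to \cite{PSV17}, and we treat it as in \cite{KSS26}. Finally, normalizing a blow-up by its own size and selecting scales with a doubling bound are familiar devices in elliptic regularity theory; compare \cite{Sim97}. Our contribution is to use them so that the a priori analysis of the scattered field disappears.

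Section~\ref{sec:form} sets up the problem and localizes it. Section~\ref{sec:local} contains the rescaling argument. The scattering theorems are proved in Section~\ref{sec:scat} and applied to the inverse problem in Section~\ref{sec:inv}.

\section{The scattering problem}\label{sec:form}

Let $k>0$, and let $a,c\in L^\infty(\RR^2)$ be real valued, equal to $1$ outside a bounded set, with $a$ bounded below by a positive constant. An incident field is a solution $u^{\In}\not\equiv0$ of $\Delta u^{\In}+k^2u^{\In}=0$ in $\RR^2$. The total field $u=u^{\In}+u^{\Sc}\in H^1_{loc}(\RR^2)$ satisfies
\begin{equation}\label{eq:main}
\nabla\cdot a\nabla u+k^2cu=0\quad\mbox{in }\RR^2,
\end{equation}
and $u^{\Sc}$ is radiating: $\partial_ru^{\Sc}-\im ku^{\Sc}=o(r^{-1/2})$ uniformly as $r=|x|\to\infty$. We say that $u^{\In}$ \emph{scatters} if there is no disk outside which $u^{\Sc}$ vanishes identically.

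We use three standard facts about the Helmholtz equation \cite{CK19}. Its solutions are real analytic. A radiating solution outside a disk vanishes if its far field pattern does (Rellich's lemma). A radiating solution in all of $\RR^2$ is zero.

Let $G$ be the unbounded component of the complement of $\supp(a-1)\cup\supp(c-1)$. Limits and bounds for $a$ and $c$ are understood up to null sets.

\begin{defn}\label{def:corner}
A point $x_0$ is a \emph{corner} of aperture $\psi_0\in(0,2\pi)\setminus\{\pi\}$ if there are $\epsilon>0$ and an open sector $\Cn$ with vertex $x_0$ and aperture $\psi_0$ such that
\[
B_\epsilon(x_0)\setminus\overline{\Cn}\subset G
\qquad\mbox{and}\qquad
a(x)\to a_0\quad\mbox{as }x\to x_0\mbox{ in }\Cn,
\]
for some constant $a_0>0$. There is a \emph{conductivity jump} at $x_0$ if $a_0\ne1$. There is a \emph{potential jump} if $c(x)$ tends to a constant $c_0\ne1$ as $x\to x_0$ in $\Cn$.
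\end{defn}

\begin{rem}\label{rem:compare}
This includes the regular corners of \cite[Definitions 5.1 and 5.2]{CX21}. There $\Cn$ is a convex corner of a simply connected domain that encloses the inhomogeneity, and in $\Cn$
\[
(a-1)a^{-1/2}=\gamma_0+O(|x-x_0|^\sigma),\qquad (c-1)a^{-1/2}=\rho_0+O(|x-x_0|^\sigma),\qquad\sigma>0.
\]
Since $t\mapsto(t-1)t^{-1/2}$ is a homeomorphism of $(0,\infty)$ onto $\RR$, the limits $a_0$ and $c_0$ exist. The jump conditions $\gamma_0\neq0$ and $\rho_0\neq0$ of \cite{CX21} mean $a_0\ne1$ and $c_0\ne1$, respectively.
\end{rem}

\subsection{The local problem}

Place the corner at the origin, write $z=x_1+\im x_2=re^{\im\psi}$, and rotate so that $\Cn=\{|\psi|<\psi_0/2\}$. Let $\chi$ be the characteristic function of $\Cn$, and let $\Kn$ be the arc $\Cn\cap\partial B_1$. Dot products of complex vectors are bilinear.

\begin{lem}\label{lem:local}
If $u^{\In}$ does not scatter, then $v=u^{\In}$ and $w=u^{\Sc}\in H^1(B_\epsilon)$ satisfy
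\begin{equation}\label{eq:local}
\begin{aligned}
\Delta v+k^2v=0,\qquad\nabla\cdot(a\nabla w+F)+k^2cw+f&=0&&\mbox{in }B_\epsilon,\\
w&=0&&\mbox{in }B_\epsilon\setminus\overline{\Cn},
\end{aligned}
\end{equation}
where $F:=(a-1)\nabla v$ and $f:=k^2(c-1)v$.
\end{lem}
\begin{proof}
Substitute $u=v+w$ in \eqref{eq:main}. The function $w$ is analytic in the connected set $G$ and vanishes near infinity, so it vanishes in $G$.
\end{proof}

\section{Local analysis at the vertex}\label{sec:local}

The following identity involves only the leading parts of the sources $F$ and $f$, which vanish outside $\Cn$. Nothing is assumed about $w$ beyond \eqref{eq:local}.

\begin{prop}\label{prop:main}
Let $v$ and $w\in H^1(B_\epsilon)$ satisfy \eqref{eq:local} at a corner, and let $m\ge1$ be an integer. Suppose that
\begin{equation}\label{eq:sources}
\delta^{1-m}F(\delta x)\to F_0(x),\qquad\delta^{2-m}f(\delta x)\to f_0(x)\qquad\mbox{in $L^2(B_2)$ as }\delta\to0,
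\end{equation}
where $F_0$ and $f_0$ are homogeneous of degrees $m-1$ and $m-2$. Then
\begin{equation}\label{eq:identity}
\int_{\Kn}\big(F_0\cdot\nabla h-f_0h\big)\,ds=0\qquad\mbox{for $h=z^{-m}$ and for $h=\bar z^{-m}$.}
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: rescaling.} For large $j$ put $\delta_j=2^{-j}$ and
\[
w_j(x)=\delta_j^{-m}w(\delta_jx),\qquad M_j=1+\|w_j\|_{L^2(B_1)},\qquad W_j=w_j/M_j,\qquad t_j=1/M_j.
\]
Since $M_j\geq1$, the inequality $M_j<M_{j-1}/2$ cannot hold for all large $j$. We keep only the infinitely many $j$ for which $M_{j-1}\le2M_j$. As $w_j(x)=2^mw_{j-1}(x/2)$, for these $j$ we have
\[
\|W_j\|_{L^2(B_2)}\le2^{m+1}M_{j-1}/M_j\le2^{m+2},\qquad t_j+\|W_j\|_{L^2(B_1)}=1.
\]
Write $a_j=a(\delta_jx)$ and $c_j=c(\delta_jx)$, and let $F_j,f_j$ be the rescaled sources in \eqref{eq:sources} with $\delta=\delta_j$. Then
\begin{equation}\label{eq:scaled}
\nabla\cdot(a_j\nabla W_j+t_jF_j)+k^2\delta_j^2c_jW_j+t_jf_j=0\quad\mbox{in }B_2.
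\end{equation}
Testing with $\zeta^2\overline{W_j}$, where $\zeta\in C_c^\infty(B_2)$ is real and equals $1$ on $B_1$, gives Caccioppoli's inequality
\[
\|\nabla W_j\|_{L^2(B_1)}\le C\big(\|W_j\|_{L^2(B_2)}+\|F_j\|_{L^2(B_2)}+\|f_j\|_{L^2(B_2)}\big),
\]
with $C$ independent of $j$. So along a subsequence $t_j\to t$, and $W_j\to W$ weakly in $H^1(B_1)$ and strongly in $L^2(B_1)$. In particular,
\begin{equation}\label{eq:norm}
t+\|W\|_{L^2(B_1)}=1.
\end{equation}
Now $a_j\to a_0$ uniformly in $\Cn\cap B_1$, while $\nabla W_j=0$ a.e.\ outside $\Cn$. Hence $(a_j-a_0)\nabla W_j\to0$ in $L^2(B_1)$, and \eqref{eq:scaled} becomes
\begin{equation}\label{eq:limit}
a_0\Delta W+t(\nabla\cdot F_0+f_0)=0\quad\mbox{in }B_1,\qquad W=0\quad\mbox{in }B_1\setminus\overline{\Cn}.
\end{equation}

\emph{Step 2: uniqueness.} For a given $t$, problem \eqref{eq:limit} has at most one solution, because the difference of two solutions is harmonic in $B_1$ and vanishes on an open set. This has two consequences. First, $t>0$, since $t=0$ would give $W=0$, contrary to \eqref{eq:norm}. Second, for $0<s<1$ the function $s^{-m}W(sx)$ also solves \eqref{eq:limit}, so it equals $W$. Thus $W$ is homogeneous of degree $m$.

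\emph{Step 3: testing.} Take a nonzero $\eta\in C_c^\infty(0,1)$ with $\eta\geq0$, and test \eqref{eq:limit} with $\eta(r)h$. Since $h$ is harmonic away from the origin, $\int\eta\nabla W\cdot\nabla h\,dx=-\int\eta'W\partial_rh\,dx$. Therefore
\[
t\int_{B_1}\eta(r)\big(F_0\cdot\nabla h-f_0h\big)\,dx
=\int_{B_1}\eta'(r)\Big[a_0\big(W\partial_rh-h\,\partial_rW\big)-t\,h\,F_0\cdot\frac{x}{r}\Big]dx.
\]
The square bracket is homogeneous of degree $-1$. In polar coordinates the right side is thus a multiple of $\int_0^1\eta'(r)\,dr=0$. The function $F_0\cdot\nabla h-f_0h$ is homogeneous of degree $-2$ and vanishes outside $\Cn$. So the left side is the positive number $t\int_0^1\eta(r)r^{-1}dr$ times the integral in \eqref{eq:identity}.
\end{proof}

\section{Scattering by corners in the plane}\label{sec:scat}

\subsection{Preliminaries}

Let $v\not\equiv0$ solve the Helmholtz equation in $B_\epsilon$. Write its Taylor series as $\sum_{j\ge0}v_j$, with $v_j$ homogeneous of degree $j$. Let $N_0$ and $N$ be the orders of vanishing of $v$ and $\nabla v$ at the origin. That is, $N_0$ is the least $j\geq0$, and $N+1$ the least $j\ge1$, for which $v_j\not\equiv0$. In particular $N+1\ge N_0$. Since $\Delta v_j=-k^2v_{j-2}$ for $j\geq2$, the polynomial $v_j$ is harmonic when $j\le N_0+1$, and then
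\begin{equation}\label{eq:harm}
v_j=\alpha z^j+\beta\bar z^j
\end{equation}
for some constants $\alpha,\beta$. We shall also use the formulas
\begin{equation}\label{eq:S}
\nabla p\cdot\nabla q=2\big(\partial_zp\,\partial_{\bar z}q+\partial_{\bar z}p\,\partial_zq\big),\qquad
S_j:=\int_{\Kn}e^{\pm2\im j\psi}\,ds=\frac{\sin j\psi_0}{j}\quad(j\ge1).
\end{equation}

\subsection{Which corners scatter?}

In the next two theorems $N_0$ and $N$ are the orders of $u^{\In}$ and $\nabla u^{\In}$ at $x_0$. Following \cite{CX21}, we say that $(u^{\In},\psi_0)$ belongs to the class $\mathscr{E}$ if $(N+1)\psi_0$ is an integer multiple of $\pi$. By Remark~\ref{rem:compare}, the theorems contain \cite[Theorems 5.1 and 5.3]{CX21}.

\begin{thm}[Conductivity corners]\label{thm:cond}
Let $x_0$ be a corner of aperture $\psi_0$ with a conductivity jump. Assume that either $u^{\In}(x_0)=0$, or both $u^{\In}(x_0)$ and $\nabla u^{\In}(x_0)$ are nonzero. If $(u^{\In},\psi_0)\notin\mathscr{E}$, then $u^{\In}$ scatters.
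\end{thm}

\begin{proof}
Suppose not, so that \eqref{eq:local} holds with $v=u^{\In}$. Take $m=N+1$. By assumption either $m=N_0$, or $m=1$ and $N_0=0$. In both cases $m\le N_0+1$, so $v_m=\alpha z^m+\beta\bar z^m\not\equiv0$ and $f=O(|x|^{m-1})$. Hence \eqref{eq:sources} holds with
\[
F_0=(a_0-1)\chi\nabla v_m,\qquad f_0=0.
\]
On $\Kn$, formula \eqref{eq:S} gives
\[
\nabla v_m\cdot\nabla z^{-m}=-2m^2\beta e^{-2\im m\psi},\qquad
\nabla v_m\cdot\nabla\bar z^{-m}=-2m^2\alpha e^{2\im m\psi}.
\]
As $a_0\neq1$, Proposition~\ref{prop:main} yields $\beta S_m=\alpha S_m=0$. Thus $\sin m\psi_0=0$, which means that $(u^{\In},\psi_0)\in\mathscr{E}$.
\end{proof}

\begin{thm}[Potential corners]\label{thm:pot}
Let $x_0$ be a corner with a potential jump. Then $u^{\In}$ scatters if one of the following holds as $x\to x_0$ in $\Cn$:
\begin{enumerate}
\item $a-1=o(|x-x_0|^2)$;
\item $a-1=o(|x-x_0|)$, and $N_0=N$;
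\item $a-1=o(1)$, $u^{\In}(x_0)\ne0$ and $\nabla u^{\In}(x_0)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that \eqref{eq:local} holds with $v\not\equiv0$. Take $m=N_0+2$, and write $v_{N_0}=\alpha z^{N_0}+\beta\bar z^{N_0}$. Since $\nabla v=O(|x|^N)$ and $N\geq N_0-1$, each of the three conditions gives $F=o(|x|^{N_0+1})$. Hence \eqref{eq:sources} holds with
\[
F_0=0,\qquad f_0=k^2(c_0-1)\chi\,v_{N_0}.
\]
As $c_0\neq1$, Proposition~\ref{prop:main} yields
\begin{equation}\label{eq:system}
\alpha S_1+\beta S_{N_0+1}=0,\qquad\alpha S_{N_0+1}+\beta S_1=0.
\end{equation}
Here $S_1=\sin\psi_0\neq0$. If $N_0=0$, then \eqref{eq:system} says that $v_0=\alpha+\beta=0$. If $N_0\ge1$, then
\[
\frac{S_{N_0+1}}{S_1}=\frac1{N_0+1}\sum_{l=0}^{N_0}e^{\im(N_0-2l)\psi_0}
\]
is an average of unimodular numbers, which are not all equal because $e^{2\im\psi_0}\ne1$. So $|S_{N_0+1}|<|S_1|$, and \eqref{eq:system} forces $\alpha=\beta=0$. In both cases $v_{N_0}\equiv0$, a contradiction.
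\end{proof}

The two remarks below concern the fields that Theorem~\ref{thm:cond} leaves out.

\begin{rem}\label{rem:mixed}
Suppose that \eqref{eq:local} holds with $v_0=v(0)\ne0$ and $\nabla v(0)=0$, and that $c$ has a limit $c_0$ at the vertex. Then $v_2=-\frac14k^2v_0\,z\bar z+\alpha z^2+\beta\bar z^2$. Proposition~\ref{prop:main} applies with $m=2$, $F_0=(a_0-1)\chi\nabla v_2$ and $f_0=k^2(c_0-1)v_0\chi$. On $\Kn$ we have $\nabla v_2\cdot\nabla z^{-2}=k^2v_0e^{-2\im\psi}-8\beta e^{-4\im\psi}$, and symmetrically for $\bar z^{-2}$. Since $S_2=S_1\cos\psi_0$, we obtain
\[
k^2v_0(a_0-c_0)=8(a_0-1)\alpha\cos\psi_0=8(a_0-1)\beta\cos\psi_0.
\]
So a right corner with $a_0\ne c_0$ scatters every such field, as in \cite[Corollary 5.2]{CX21}. If $a_0\neq1$ and $\cos\psi_0\ne0$, then $v_2$ is determined by $v_0$, as in \cite[Remark 5.3]{CX21}.
\end{rem}

\begin{rem}
Neither restriction on $u^{\In}$ in Theorem~\ref{thm:cond} can be removed. This is shown by examples of a known type \cite{CVX23,KSS24,CHLX}. Let $a=c=a_0\ne1$ in $\Cn\cap B_R$ and $a=c=1$ elsewhere. For an integer $m\geq0$ take
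\[
u^{\In}=J_m(kr)\cos m(\psi+\psi_0/2),\qquad\mbox{where}\quad J_m'(kR)=0,\quad\sin m\psi_0=0.
\]
The normal derivative of $u^{\In}$ vanishes on the boundary of $\Cn\cap B_R$, so $u=u^{\In}$ solves \eqref{eq:main} and there is no scattering. For $m\ge1$ the pair $(u^{\In},\psi_0)$ lies in $\mathscr{E}$. For $m=0$ the aperture is arbitrary, $u^{\In}(0)\neq0$ and $\nabla u^{\In}(0)=0$. In particular, the further condition $a_0\ne c_0$, stated in \cite[Remark 5.3]{CX21} for $\psi_0\ne\pi/2$, is not necessary for non-scattering.
\end{rem}

\section{Application to inverse scattering}\label{sec:inv}

The proofs above use only the local problem \eqref{eq:local}. They therefore apply when $v$ is the total field of a second medium, and this gives \cite[Theorem 6.1]{CX21} by the usual argument \cite{HSV16,EH18,CX21}.

\begin{defn}
The pair $(a,c)$ is \emph{admissible} if the convex hull $D$ of $\supp(a-1)\cup\supp(c-1)$ is a polygon, and every vertex of $D$ is a corner with a potential jump at which condition 1 of Theorem~\ref{thm:pot} holds.
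\end{defn}

\begin{thm}\label{thm:uni}
If two admissible pairs produce the same far field pattern for one incident field, then their convex hulls $D_1$ and $D_2$ coincide.
\end{thm}

\begin{proof}
Let $u_1,u_2$ be the total fields. The complement of $D_1\cup D_2$ is connected: from any of its points each $D_j$ subtends an angle less than $\pi$, so some ray misses both. By Rellich's lemma and analyticity, $u_1=u_2$ in this complement.

Suppose that $D_1\ne D_2$. After relabeling, some vertex $x_0$ of $D_1$ lies outside $D_2$. Let $\Cn$ be its sector, and take $\epsilon$ so small that $B_\epsilon(x_0)$ misses $D_2$ and $\Cn\cap B_\epsilon(x_0)\subset D_1$. The latter is possible because of the potential jump. The connected set $B_\epsilon(x_0)\setminus\overline{\Cn}$ contains the nonempty open set $B_\epsilon(x_0)\setminus D_1$. Both fields solve the Helmholtz equation in the former and agree in the latter, so they agree in the former.

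Hence $v=u_2$ and $w=u_1-u_2$ satisfy \eqref{eq:local} for the first medium. The proof of Theorem~\ref{thm:pot}, under condition 1, shows that $u_2\equiv0$ in $B_\epsilon(x_0)$. By analyticity $u_2=0$ outside $D_2$. Then $u^{\In}=-u_2^{\Sc}$ outside $D_2$, so $u^{\In}$ is an entire radiating solution and must vanish. This is a contradiction.
\end{proof}

\section{Conclusions}

Conductivity and potential corners are governed by the same identity \eqref{eq:identity}, and the exceptional class $\mathscr{E}$ is the set where the integral $S_{N+1}$ vanishes. The dimension plays no role in the derivation of this identity. For an open cone in $\RR^n$ whose complement has interior points and whose boundary has measure zero, the same three steps give \eqref{eq:identity} for every $h$ that is harmonic off the origin and homogeneous of degree $2-n-m$. What is special to the plane is the evaluation of the integrals, and we make no claim about scattering by cones in higher dimensions. Since the argument rests on compactness, it also gives no lower bound for the far field pattern.

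\begin{thebibliography}{99}

\bibitem{BPS14} E.~Bl\aa sten, L.~P\"aiv\"arinta and J.~Sylvester, Corners always scatter, \emph{Comm. Math. Phys.} 331 (2014), 725--753.

\bibitem{CV26} F.~Cakoni and M.~S. Vogelius, Transmission eigenvalues and non-scattering, arXiv:2602.06250.

\bibitem{CVX23} F.~Cakoni, M.~S. Vogelius and J.~Xiao, On the regularity of non-scattering anisotropic inhomogeneities, arXiv:2208.13231.

\bibitem{CX21} F.~Cakoni and J.~Xiao, On corner scattering for operators of divergence form and applications to inverse scattering, \emph{Comm. Partial Differential Equations} 46 (2021), 413--441; arXiv:1905.02558.

\bibitem{CHLX} L.~Chesnel, H.~Haddar, H.~Li and J.~Xiao, Examples of non-scattering inhomogeneities, \emph{Inverse Probl. Imaging}, 940--964.

\bibitem{CK19} D.~Colton and R.~Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 4th ed., Springer, 2019.

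\bibitem{DDFL26} H.~Diao, Y.~Dong, X.~Fei and H.~Liu, Corner nonscattering and sharp material regularity for transparent scatterers, arXiv:2612.50652.

\bibitem{EH18} J.~Elschner and G.~Hu, Acoustic scattering from corners, edges and circular cones, \emph{Arch. Ration. Mech. Anal.} 228 (2018), 653--690.

\bibitem{HSV16} G.~Hu, M.~Salo and E.~V. Vesalainen, Shape identification in inverse medium scattering problems with a single far-field pattern, \emph{SIAM J. Math. Anal.} 48 (2016), 152--165.

\bibitem{KSS24} P.-Z. Kow, M.~Salo and H.~Shahgholian, On scattering behavior of corner domains with anisotropic inhomogeneities, arXiv:2309.11213.

\bibitem{KSS25} P.-Z. Kow, M.~Salo and H.~Shahgholian, On scattering behavior of corner domains with anisotropic inhomogeneities: part II, arXiv:2512.18175.

\bibitem{KSS26} P.-Z. Kow, M.~Salo and H.~Shahgholian, When waves meet free boundaries: obstacle and Bernoulli problems in scattering, arXiv:2612.39069.

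\bibitem{PSV17} L.~P\"aiv\"arinta, M.~Salo and E.~V. Vesalainen, Strictly convex corners scatter, \emph{Rev. Mat. Iberoam.} 33 (2017), 1369--1396.

\bibitem{SS25} M.~Salo and H.~Shahgholian, A free boundary approach to non-scattering obstacles with vanishing contrast, arXiv:2506.22328.

\bibitem{Sim97} L.~Simon, Schauder estimates by scaling, \emph{Calc. Var. Partial Differential Equations} 5 (1997), 391--407.

\bibitem{Xia22} J.~Xiao, A new type of CGO solutions and its applications in corner scattering, \emph{Inverse Problems} 38 (2022); arXiv:2111.01857.

\end{thebibliography}

\end{document}
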